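# A short proof of the bumping theorem for deformation spaces of Kleinian groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Anderson, Canary and McCullough proved that, for hyperbolizable 3-manifolds with incompressible boundary, marked homeomorphism type can change in an algebraic limit only by a primitive shuffle, and that every primitive shuffle occurs. We give a simpler proof. The main step is an averaging argument which embeds the pieces of a compact core in the geometric limit. It uses no tameness theorem, no covering theorem and no information about limit sets.

## 1. Introduction

The hyperbolic 3-manifolds homotopy equivalent to a compact manifold $M$ form a deformation space $AH(\pi_1(M))$, whose interior has one component for each marked homeomorphism type. Anderson and Canary [2] discovered that distinct components can have intersecting closures. For $M$ with incompressible boundary, Anderson, Canary and McCullough [5] determined exactly when this happens. Canary [12] surveys the subject.

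The hard direction is to restrict how the type can change in a limit. The plan of [5] is to cut a compact core of the algebraic limit along annuli, embed the pieces in the geometric limit, and reassemble them in the approximating manifolds. The embedding is obtained from the structure theory of Kleinian groups. The pieces are sorted into generalized web groups and degenerate groups [1]. The first kind requires the limit set intersection results and spanning discs of [3], the second requires the covering theorem [11], and both use Bonahon's tameness theorem [7]. Later work such as [9] builds on the same analysis, and we know of no other proof.

We keep this plan but embed all the pieces by one elementary argument. In the universal cover, two frontier surfaces cut space into four corners, and one corner is empty once a fixed compact part of the quotient is deleted. We move each surface to the locus from which its two sides appear to have equal mass, ignoring the deleted part. The moved surfaces are disjoint. The topological part of the proof also shrinks, since a shuffle turns out to be determined by a list of cyclic orders, and the characteristic submanifold can be handled by counting annuli.

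The averaging is modelled on the visual core of Anderson and Canary [4], which uses harmonic measure on the sphere at infinity and which they trace to Thurston. Putting the mass in the interior is what lets us ignore the geometry of the ends. Least area surfaces [15] are the classical means of making surfaces disjoint, and cores with malnormal fundamental group are treated in [25, Lemma 2.3]. The facts about geometric limits in Section 3 are known in various forms [3], [5], [18], and we prove what we need. For the converse direction we use the wrapping construction of [2] and the same geometric theorems as [5]. There the saving is in the topology only.

## 2. Statement of results

Throughout, $M$ is a compact, oriented, hyperbolizable 3-manifold with nonempty incompressible boundary, and $G=\pi_1(M)$. Let $\mathcal A(M)$ be the set of classes $[M_1,h_1]$, where $M_1$ is another such manifold and $h_1\colon M\to M_1$ is a homotopy equivalence. Two pairs are identified when they differ, up to homotopy, by an orientation-preserving homeomorphism. If $G$ is abelian then $\mathcal A(M)$ is a point, so we assume that $G$ is nonabelian.

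Let $AH(G)$ be the space of conjugacy classes of discrete faithful representations $\rho\colon G\to\mathrm{PSL}_2(\mathbf C)$. A *compact core* of $\mathbf H^3/\rho(G)$ is a compact submanifold whose inclusion is a homotopy equivalence. Any compact core, marked by $\rho$, gives the same element $\Psi(\rho)\in\mathcal A(M)$ [21]. Let $MP(G)\subset AH(G)$ consist of the geometrically finite representations which are *minimally parabolic*, meaning that they have no rank one cusps. The map $\Psi$ induces a bijection from the set of components of $MP(G)$ to $\mathcal A(M)$; see [13].

A *binding* in $M_1$ is a solid torus $V=D\times S^1$ whose frontier is $\alpha\times S^1$, where $\alpha$ is a nonempty finite union of disjoint arcs in $\partial D$. The number of arcs is its *valence*. Let $\mathcal V$ be a finite union of disjoint bindings. A homotopy equivalence $s\colon M_1\to M_2$ is a *shuffle along $\mathcal V$* if there is a union $\mathcal W$ of disjoint solid tori such that $s^{-1}(\mathcal W)=\mathcal V$ and $s$ maps $\overline{M_1-\mathcal V}$ to $\overline{M_2-\mathcal W}$ by an orientation-preserving homeomorphism.

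The shuffle is *primitive* if $\mathcal V$ and $\mathcal W$ are unions of components of the characteristic submanifolds $\Sigma(M_1)$ and $\Sigma(M_2)$. In that case $[M_1,h_1]$ and $[M_2,sh_1]$ are called *primitive shuffle equivalent*. This is an equivalence relation (see Section 5), with quotient $\widehat{\mathcal A}(M)$.

The two main theorems of [5] are as follows. We state the first in the stronger form given in Section 8 of that paper.

**THEOREM A.** *Let $\rho_n\to\rho$ be a convergent sequence of discrete faithful representations of $G$. Then $\Psi(\rho_n)$ and $\Psi(\rho)$ are primitive shuffle equivalent for all but finitely many $n$. If the groups $\rho_n(G)$ also converge geometrically, the sequence $\Psi(\rho_n)$ is eventually constant.*

**THEOREM B.** *Two components of $MP(G)$ whose types are primitive shuffle equivalent have a common point in their closures.*

**COROLLARY 1.** *The closures of two components of $MP(G)$ meet exactly when their types are primitive shuffle equivalent.*

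**COROLLARY 2.** *The components of $MP(G)$ form a locally finite family in $AH(G)$, and $\Psi$ induces a bijection from the set of components of $\overline{MP(G)}$ to $\widehat{\mathcal A}(M)$.*

## 3. Preliminaries

This section lists the topological tools and describes how an algebraic limit sits in a geometric limit.

3.1. *Tools.* Besides the loop theorem we use two classical results.

*The relative core theorem* [20], [19]. If an orientable, irreducible, aspherical 3-manifold has finitely generated fundamental group, then any compact subsurface of its boundary is the intersection of the boundary with some compact core. A standard consequence is that a finitely generated Kleinian group has finitely many cusps.

*The generalized loop theorem* [26]. Let $A_0$ and $A_1$ be disjoint incompressible annuli in the boundary of an orientable 3-manifold. If a nontrivial loop in $A_0$ is freely homotopic into $A_1$, then their core curves cobound a properly embedded annulus.

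A subset of $\mathbf H^3$ is *$J$-cocompact*, for a Kleinian group $J$, if it equals $JK$ with $K$ compact.

**LEMMA 3.1.** *Let $J_1,J_2$ be subgroups of a Kleinian group, and let $E_i$ be $J_i$-cocompact. Then $E_1\cap E_2$ is $(J_1\cap J_2)$-cocompact, and the elements $\gamma$ with $E_1\cap\gamma E_2\ne\emptyset$ form finitely many double cosets $J_1\gamma J_2$.*

*Proof.* Write $E_i=J_iK_i$. Only finitely many $\gamma$ satisfy $K_1\cap\gamma K_2\neq\emptyset$, which gives the second claim. If $g_i\in J_i$ and $g_1K_1$ meets $g_2K_2$, then $g_1^{-1}g_2$ is one of these elements. It determines $(g_1,g_2)$ up to left multiplication by $J_1\cap J_2$, which gives the first claim. □

3.2. *Geometric limits.* Let $\rho_n\to\rho$ be as in Theorem A. Put $\Gamma=\rho(G)$, $N=\mathbf H^3/\Gamma$ and $N_n=\mathbf H^3/\rho_n(G)$. By [18], every subsequence of the groups $\rho_n(G)$ has a further subsequence converging geometrically to a torsion-free Kleinian group $\widehat\Gamma\supset\Gamma$. Until the end of Section 4 we assume that the whole sequence does so. Let $\pi\colon N\to\widehat N=\mathbf H^3/\widehat\Gamma$ be the covering. We need two standard facts [18, Lemma 3.6], [6, Theorem E.1.13].

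* **(G1)** If $\rho_n(g_n)\to1$, then $g_n=1$ for large $n$.
* **(G2)** There are orientation-preserving embeddings $f_n$ into $N_n$, defined on sets exhausting $\widehat N$, whose lifts to $\mathbf H^3$ converge to the identity on compact sets.

On any fixed compact core of $N$, the map $f_n\pi$ induces $\rho_n\rho^{-1}$ for large $n$. Indeed, it sends a generator $\rho(g)$ to elements of $\rho_n(G)$ tending to $\rho(g)$, and by (G1) these eventually equal $\rho_n(g)$.

Write $Z(a)$ for the centralizer in $\widehat\Gamma$ of an element $a\ne1$. As in any torsion-free Kleinian group, these centralizers are the maximal abelian subgroups. They are self-normalizing, distinct ones meet trivially, and each is cyclic or parabolic of rank two. In particular, roots are unique.

**LEMMA 3.2.** *Let $\gamma\in\widehat\Gamma$.*

1. *If a positive power of $\gamma$ lies in $\Gamma$, so does $\gamma$.*
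2. *If $a,b\in\Gamma$ are nontrivial and $\gamma b\gamma^{-1}$ commutes with $a$, then $\gamma\in\Gamma Z(b)$.*

*Proof.* Write $\gamma=\lim\rho_n(g_n)$. If a word $w$ satisfies $w(\gamma,\rho(x),\rho(y))=1$, then (G1) gives $w(g_n,x,y)=1$ for large $n$. So the element $\gamma'=\rho(g_n)$ of $\Gamma$ satisfies the same relation as $\gamma$. In (1), uniqueness of roots gives $\gamma=\gamma'$. In (2), both $\gamma$ and $\gamma'$ conjugate $Z(b)$ to $Z(a)$, so $\gamma'^{-1}\gamma\in Z(b)$. □

Call a parabolic fixed point *new* if its stabilizer has rank one in $\Gamma$ and rank two in $\widehat\Gamma$. Choose a $\widehat\Gamma$-invariant family of open horoballs with disjoint closures, based at the $\widehat\Gamma$-translates of the new points. Let $X$ be their complement in $\mathbf H^3$. It is contractible. Put $N^0=X/\Gamma$ and $\widehat N^0=X/\widehat\Gamma$.

By Lemma 3.2(2), a $\widehat\Gamma$-translate of a new point which is fixed by a nontrivial element of $\Gamma$ is already a $\Gamma$-translate of it. Hence $\partial N^0$ consists of planes and of open annuli $Q_1,\dots,Q_k$, which bound rank one cusps of $N$. These annuli cover distinct tori $T_1,\dots,T_k$, whose union is $\partial\widehat N^0$. By Lemma 3.2(1), the closed Euclidean geodesics of $Q_i$ embed in $T_i$. We allow $k=0$.

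Fix a compact core $C$ of $N^0$ whose intersection with $\partial N^0$ consists of one incompressible annulus in each $Q_i$. Call a subgroup of $\widehat\Gamma$ *small* if it is trivial, or is cyclic and preserves a component of $\partial X$.

**LEMMA 3.3.** *If $\gamma\in\widehat\Gamma-\Gamma$, then $\Gamma\cap\gamma\Gamma\gamma^{-1}$ is small.*

*Proof.* Let $a=\gamma b\gamma^{-1}\ne1$ with $a,b\in\Gamma$. By Lemma 3.2(2), $Z(b)\not\subset\Gamma$. By Lemma 3.2(1), $Z(b)\cap\Gamma$ has infinite index in $Z(b)$. So $b$ fixes a new point, and therefore so does $a$. Thus $\Gamma\cap\gamma\Gamma\gamma^{-1}$ is purely parabolic, and if nontrivial it lies in the $\Gamma$-stabilizer of one new point. □

**LEMMA 3.4.** *Let $K\subset\widehat N^0$ be a compact connected 3-submanifold containing $\pi(C)$ and $\partial\widehat N^0$. For large $n$, the tori $f_n(T_i)$ bound disjoint solid tori $W_i^n$ which meet $f_n(K)$ only in their boundaries, and $f_n\pi$ takes the core curve of $Q_i$ to a generator of $\pi_1(W_i^n)$. Moreover, $\widehat N^0$ is noncompact.*

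*Proof.* The core curve of $Q_i$ generates a maximal abelian subgroup of $\Gamma$, so its image generates one in $\rho_n(G)$. The image of $\pi_1(T_i)$ is abelian, so it equals this cyclic group. Thus $f_n(T_i)$ is compressible and lies in no ball, and so it bounds a solid torus. Maximality shows that the curve generates the group of this solid torus.

The set $f_n(K)$ is connected and carries a nonabelian group, so it lies outside each solid torus. It follows that the solid tori are disjoint. If $\widehat N^0$ were compact, taking $K=\widehat N^0$ would show that $N_n$ is closed, whereas $H_3(N_n)=H_3(M)=0$. □

## 4. Embedded frames

In this section we cut $C$ along annuli and then move the result so that it embeds in $\widehat N$.

A *frame* is a compact 3-submanifold $R\subset N^0$, possibly disconnected, such that $R\cap\partial N^0$ is a union of incompressible annuli, and the union of $R$ with the $k$ cusps bounded by the $Q_i$ includes into $N$ by a homotopy equivalence. The components of its preimage in $X$ are its *pieces*, and their frontier components are its *walls*. We write $\Gamma_P$ and $\Gamma_F$ for the stabilizers of a piece $P$ and a wall $F$.

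Form a graph whose vertices are the pieces and the horospheres covering the $Q_i$, with an edge for each strip in which a piece meets a horosphere. The homotopy condition says exactly that the pieces are contractible and that this graph is a tree.

**LEMMA 4.1.** *There is a frame $R$ with the following properties.*

* **(a)** *Every wall is contractible and has noncyclic stabilizer.*
* **(b)** *If a nontrivial element of $\Gamma_F$ preserves a component $\Pi$ of $\partial X$, then the wall $F$ meets $\Pi$.*
* **(c)** *The map $\pi$ is injective on $R\cap\partial N^0$.*

*Proof.* Begin with $R=C$. Since $G$ is freely indecomposable, $\partial C$ is incompressible, and so is the frontier of $C$. An annular frontier component would have both ends on one $Q_i$, because distinct cusps have nonconjugate groups. The core curve of $Q_i$ would then lie on a torus in $\partial C$, although its centralizer in $\Gamma$ is cyclic. So (a) holds.

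Suppose that $R$ satisfies (a), and that (b) fails for $\Pi$ and a wall $F$ of a piece $P$. Let $a$ generate the stabilizer of $\Pi$ in $\Gamma_F$. It fixes the path from $P$ to $\Pi$ in the tree and preserves no second component of $\partial X$. Hence $P$ meets $\Pi$, and $a$ is nonperipheral in $S=F/\Gamma_F$. The surface $S$ is not a torus, since $a$ has cyclic centralizer in $\Gamma$. Give $S$ a hyperbolic metric with geodesic boundary, and let $\ell\subset F$ be the axis of $a$.

Choose an $\langle a\rangle$-equivariant singular strip $\sigma$ in $P$ from $\ell$ to a line in $\Pi$. If $g\in\Gamma_F-\langle a\rangle$, then $g\Pi\ne\Pi$, and $\sigma\cap g\sigma$ is compact by Lemma 3.1. The boundaries of the two strips therefore cross an even number of times in $\partial P$, so $\ell$ does not cross $g\ell$. Thus $\ell$ covers a simple closed curve in $S$.

The generalized loop theorem gives an embedded annulus in $R$ from this curve to $R\cap\partial N^0$. Delete an open regular neighborhood of it. The result is a frame, because the old union with the cusps deformation retracts to the new one. The frontier has been cut along an essential nonperipheral curve, so (a) persists. Such cuts can be made only finitely often, and when they stop (b) holds.

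Finally, isotope the annuli of $R\cap Q_i$ to thin neighborhoods of Euclidean geodesics with disjoint images in $T_i$. This gives (c). □

**PROPOSITION 4.2.** *There is a frame $Y$ satisfying* (a) *on which $\pi$ is injective.*

*Proof.* Take $R$ from Lemma 4.1. Let $P,P'$ be pieces of $R$ and let $\gamma\in\widehat\Gamma$. Then $\Gamma_P\cap\gamma\Gamma_{P'}\gamma^{-1}$ is small unless $\gamma\in\Gamma$ and $\gamma P'=P$. For $\gamma\notin\Gamma$ this is Lemma 3.3, and for $\gamma\in\Gamma$ the group fixes a path in the tree. If a wall $F$ of $P$ lies in a bounded neighborhood of $\gamma P'$, then by Lemma 3.1 this group contains a finite index subgroup of $\Gamma_F$, and by (a) it is not small. In particular, pieces and walls have the same stabilizers in $\widehat\Gamma$ as in $\Gamma$.

For the rest of the proof, "piece" and "wall" include all $\widehat\Gamma$-translates. We have shown:

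> $(*)$ The stabilizers of two distinct pieces have small intersection, and no wall of one lies in a bounded neighborhood of the other.

A wall $F$ divides $X$ into two closed sides. Let $F^-$ be the side containing its piece, and $F^+$ the other. Distinct walls of one piece have disjoint positive sides.

*The homology of a wall.* Put $S=F/\Gamma_F$ and $X_F=X/\Gamma_F$. The boundary of $X_F$ consists of planes and open annuli. By (b), each annulus contains a boundary circle of $S$. By (a) it contains only one, since no two boundary circles of $S$ are homotopic. So $(S,\partial S)$ is homotopy equivalent to the pair formed by $X_F$ and these annuli, and
$$H_2(X_F,\partial X_F)=\mathbf Z\,[S]\cong\mathbf Z.\tag{1}$$
In particular, neither side of $S$ is compact. Hence both $F^+$ and $F^-$ contain points arbitrarily far from $F$.

*One corner is negligible.* Let $F,F'$ be walls of distinct pieces, and put $J=\Gamma_F\cap\Gamma_{F'}$. We claim that one of the four corners $F^\pm\cap F'^\pm$ is $J$-cocompact. If the walls are disjoint, one corner is empty. Otherwise $F\cap F'$ is $J$-cocompact by Lemma 3.1 and misses $\partial X$ by (c). By $(*)$ there are two cases.

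* If $J$ is trivial, put $U=\mathbf H^3$. Enclose $F\cap F'$ in compact discs $D\subset\operatorname{int}F$ and $D'\subset\operatorname{int}F'$.
* If $J$ is infinite cyclic and preserves a deleted horoball $H$, put $U=\mathbf H^3-H$. Each wall meets $\partial H$ in one line. Enclose $F\cap F'$ in $J$-cocompact strips $D\subset F$ and $D'\subset F'$ which meet $\partial X$ exactly in these lines. This is possible because the interiors of $F/J$ and $F'/J$ are open annuli.

In both cases $F-D$ is connected, so it lies on one side of $F'$. Likewise $F'-D'$ lies on one side of $F$. Let $E$ be the corner formed by the two other sides. Its frontier in $X$ lies in $D\cup D'$. The boundary of each deleted horoball in $U$ misses $D\cup D'$, so it is contained in $E$ or disjoint from $E$. Add the horoballs of the first kind to $E$.

The resulting set has compact frontier in $U/J$ and misses the unbounded set $(F-D)/J$. But $U/J$ is homeomorphic to $\mathbf R^3$ or to the product of a circle and a half-plane, so it has one end. The set is therefore compact in $U/J$, proving the claim.

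By Lemma 3.1, there are finitely many orbits of pairs of intersecting walls. Choose a compact set $L\subset\widehat N^0$ containing $\partial\widehat N^0$ and the image of one cocompact corner for each such pair. Let $O\subset X$ be the preimage of $\widehat N^0-L$. It is open and $\widehat\Gamma$-invariant, and it is nonempty by Lemma 3.4. Any two walls of distinct pieces have a corner which misses $O$.

*Averaging.* Let $\sigma_F=\pm1$ on $F^\pm-F$. For $x\in X$, define
$$g_F(x)=\int_O\sigma_F(y)\,e^{-\cosh d(x,y)}\,dy,$$
using hyperbolic distance and volume. These functions are smooth, and $g_{\gamma F}(\gamma x)=g_F(x)$. We claim that there are $c,r>0$ such that
$$\sigma_F(x)\,g_F(x)\ge c\quad\text{whenever }d(x,F)>r.\tag{2}$$

The total mass $\int_Oe^{-\cosh d(x,y)}dy$ is a positive, continuous, invariant function of $x$. For $x$ outside a cocompact subset of $X$, the unit ball about $x$ lies in $O$. So the total mass has a positive lower bound $3c$. Choose $r$ so that the integral of the kernel outside the ball $B(x,r)$ is at most $c$.

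The set $B(x,r)\cap X$ is connected, since a radial segment can be rerouted across the disc in which the ball meets each horosphere. So this set lies on one side of $F$ when $d(x,F)>r$. This proves (2).

*The zero sets are disjoint.* Let $F,F'$ be walls of distinct pieces, and suppose that $F^\epsilon\cap F'^{\epsilon'}$ misses $O$. Then $\epsilon\sigma_F+\epsilon'\sigma_{F'}\le0$ almost everywhere on $O$. Since the kernel is positive, $\epsilon g_F+\epsilon'g_{F'}$ is either everywhere negative or identically zero.

The zero set of $g_F$ is $\Gamma_F$-invariant, and it is nonempty because $g_F$ takes both signs by (2). So $F$ lies in a bounded neighborhood of it. In the second case this set lies within $r$ of $F'$, contrary to $(*)$. Hence the first case holds, and $g_F$ and $g_{F'}$ have no common zero.

By Lemma 3.1, only finitely many orbits of such pairs have intersecting closed $r$-neighborhoods, and on each intersection $|g_F|+|g_{F'}|$ has a positive minimum. So for small $t\in(0,c)$ the level sets $g_F^{-1}(t)$ and $g_{F'}^{-1}(t)$ are disjoint for all such pairs. They are also disjoint for two walls of one piece, since then $g_F+g_{F'}\le0$. Choose $t$ to be a regular value of every $g_F$ and $g_F|_{\partial X}$.

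*New walls.* Choose one wall $F$ from each orbit. By (2), $g_F^{-1}(t)/\Gamma_F$ is a compact, properly embedded, oriented surface in $X_F$, homologous to $S$. The disjoint union of these surfaces embeds in $\widehat N^0$. Using the loop theorem, compress it there until every component is $\pi_1$-injective. Each compression lifts to the relevant $X_F$ and preserves the homology class. For each $F$, keep one component $S_*$ whose class in $H_2(X_F,\partial X_F)$ is nonzero.

The connected surface $S_*$ cuts off no compact region, so some loop or proper line crosses it exactly once. Its class is therefore primitive, and equals $\pm[S]$ by (1). It is not a disc, since discs are null-homologous, so its boundary curves are essential and lie in the annuli of $\partial X_F$. The resulting map $(S_*,\partial S_*)\to(S,\partial S)$ has degree $\pm1$. It is thus surjective on $\pi_1$, and hence an isomorphism on $\pi_1$. Each annulus contains a boundary circle of $S_*$ for homological reasons, and only one, as before.

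Let $F_*$ be the preimage of $S_*$ in $X$, and put $(\gamma F)_*=\gamma F_*$. The surfaces $F_*$ are contractible and pairwise disjoint. Each meets the same components of $\partial X$ as $F$ does, in one line each. Since $[S_*]=\pm[S]$, its sides can be labelled $F_*^\pm$ so as to agree with $F^\pm$ outside a bounded neighborhood of $F$.

*New pieces.* Let $P$ be a piece, with walls $F_1,F_2,\dots$. There are at least two, since neither $X$ nor a side of a wall is cocompact. A point of $F_i^+$ far from $F_i$ is far from every wall of $P$. It therefore lies in $F_{i*}^+$, and in $F_{j*}^-$ for all $j\ne i$.

The disjoint surfaces $F_{i*}$ and $F_{j*}$ have an empty corner, and we have just seen that its signs are not mixed. If $P$ has exactly two walls, let $P_*$ be the opposite corner, which is the region between the new walls. If $P$ has at least three, a third wall shows that the corner $(-,-)$ is nonempty. Then the sides $F_{i*}^+$ are pairwise disjoint, and we put $P_*=\bigcap_iF_{i*}^-$.

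In either case $P_*$ has frontier $\bigcup_iF_{i*}$ and lies in a bounded neighborhood of $P$, so it is $\Gamma_P$-cocompact. It is contractible, because $X$ and the new walls are. If two distinct new pieces met, then, their frontiers being disjoint, one would contain a new wall of the other. This is excluded by $(*)$.

Let $\Pi$ be a component of $\partial X$. By Lemma 3.1, $P_*\cap\Pi$ is cocompact under a trivial or cyclic group. It is bounded by two lines if $P$ meets $\Pi$, and by none otherwise. So it is a strip in the first case and empty in the second.

The $P_*$ coming from the original pieces of $R$ therefore have the same tree as $R$, and they project to a frame $Y$ satisfying (a). Their translates under $\widehat\Gamma-\Gamma$ are other new pieces, so $\pi$ is injective on $Y$. □

## 5. Shuffles and the characteristic submanifold

We now show that a shuffle is determined by cyclic orders, and give a criterion for it to be primitive.

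Let $s\colon M_1\to M_2$ be a shuffle along $\mathcal V$. By Mayer–Vietoris and the five lemma, $s\colon\mathcal V\to\mathcal W$ is an isomorphism on homology. Hence it is a homotopy equivalence, and the components of $\mathcal W$ are bindings. Conversely, suppose that a map meets the other conditions in the definition and restricts to a homotopy equivalence $\mathcal V\to\mathcal W$. Then it is a shuffle, by the gluing theorem for homotopy equivalences.

Let $V=D\times S^1$ and $W=D'\times S^1$ be corresponding components. Orient their circle factors compatibly with $s$. This orients $\partial D$ and $\partial D'$. A homeomorphism of annuli which preserves the core direction is isotopic to a product. So we may choose the product structure on $W$ to make $s=\phi\times\mathrm{id}$ on the frontier $\alpha\times S^1$, where $\phi\colon\alpha\to\partial D'$ preserves the orientation of each arc. The order of the image arcs around $\partial D'$ is the *cyclic order induced by $s$* at $V$.

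**LEMMA 5.1.**

1. *If the induced order at $V$ is the order around $\partial D$, then $s|_V$ is homotopic rel frontier to a homeomorphism onto $W$. This always applies when the valence is at most two.*
2. *The map $s$ has a homotopy inverse which is a shuffle along $\mathcal W$.*
3. *If a shuffle $s'\colon M_1\to M_2'$ along $\mathcal V$ induces the same cyclic orders as $s$, then $s'\simeq js$ for some orientation-preserving homeomorphism $j\colon M_2\to M_2'$.*

*Proof.* (1) Extend $\phi$ to a homeomorphism $D\to D'$. The circle coordinate of $s(x,z)$ has the form $e^{i\theta(x,z)}z$, with $\theta$ real and locally constant on the frontier. Straight-line homotopies in $\theta$ and in the disc coordinate deform $s$, rel frontier, to the homeomorphism
$$(x,z)\mapsto(\phi(x),e^{i\theta(x,1)}z).$$

(2) Extend each $\phi^{-1}$ to a continuous map $D'\to D$. Taking products with $S^1$, and using $s^{-1}$ off $\mathcal W$, gives a shuffle $\bar s\colon M_2\to M_1$. By (1), $\bar ss$ is homotopic to a homeomorphism $e$ supported in $\mathcal V$. The required inverse is $e^{-1}\bar s$.

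(3) Apply (1) to $s'e^{-1}\bar s$. □

We use these properties of the characteristic submanifold [16], [17]; see [13] for the hyperbolizable case.

* $\Sigma(M_1)$ is unique up to isotopy. Its components are $I$-bundles, Seifert fibered solid tori and thickened tori. Its frontier consists of essential annuli.
* Every essential singular annulus is properly homotopic into $\Sigma(M_1)$.
* Disjoint bindings with essential frontier can be isotoped into $\Sigma(M_1)$, which can then be fibered so that their frontiers are vertical [17, Proposition 10.8 and Corollary 5.7].

Call a union of disjoint bindings *good* if each has essential frontier and valence at least three, and their groups are pairwise nonconjugate maximal abelian subgroups of $\pi_1(M_1)$. Let $\mathcal V(M_1)$ be the union of the components of $\Sigma(M_1)$ which are bindings of valence at least three. Let $v(M_1)$ be its number of frontier annuli.

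**LEMMA 5.2.** *The system $\mathcal V(M_1)$ is good. Every good system is isotopic into it, and either is isotopic onto it or has fewer than $v(M_1)$ frontier annuli.*

*Proof.* Let $\widetilde V$ be a lift of a component of $\mathcal V(M_1)$ to the universal cover, with stabilizer $\langle a\rangle$. In cyclic order it meets boundary planes $\Pi_1,\dots,\Pi_m$. Its $i$th frontier strip joins $\Pi_i$ to $\Pi_{i+1}$ and cuts off a region $E_i$. Since the frontier is essential, $\Pi_i\ne\Pi_{i+1}$, so a half-plane of $\Pi_i$ which enters $E_{i-1}$ or $E_i$ cannot leave it. Thus the planes are distinct, and $E_i$ meets only $\Pi_i$ and $\Pi_{i+1}$ among them.

Suppose that $a$ preserves another boundary plane $\Pi$, lying in $E_1$, say. An $a$-invariant singular strip from $\Pi$ to $\Pi_3$ covers an essential annulus. So some lift of a component of $\Sigma(M_1)$ meets both planes. It must meet $\widetilde V$, and hence equal $\widetilde V$, which misses $\Pi$. This is a contradiction.

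Consequently $\widetilde V$ is the only lift of a component of $\Sigma(M_1)$ that meets three $a$-invariant boundary planes. It is therefore preserved by the centralizer of $a$, and no other lift of a component of $\mathcal V(M_1)$ has the same stabilizer. So $\mathcal V(M_1)$ is good.

Now isotope a good system into $\Sigma(M_1)$, with vertical frontier. Let one of its bindings $V=D\times S^1$ lie in the component $V^+$. If $V^+$ were $I$-fibered, then $V$ would fiber over a surface with at least three boundary circles, which is impossible. So $\pi_1(V^+)$ is abelian, and equals $\pi_1(V)$ by maximality. Thus $V^+$ is a binding $D^+\times S^1$ with $D\subset D^+$.

Each frontier arc of $D$ cuts off at least one frontier arc of $D^+$, because its annulus is essential. If each cuts off exactly one, then $V$ is isotopic onto $V^+$. Finally, distinct bindings lie in distinct components, since their groups are nonconjugate. The lemma follows. □

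**PROPOSITION 5.3.** *A shuffle $s\colon M_1\to M_2$ along a good system is primitive. After isotopies of the characteristic submanifolds, it is a shuffle along $\mathcal V(M_1)$ with $\mathcal W=\mathcal V(M_2)$.*

*Proof.* By Lemma 5.2, we may assume that the system lies in $\mathcal V(M_1)$. Enlarging it to $\mathcal V(M_1)$ adds whole bindings and attaches solid tori along single longitudinal annuli. The map $s$ carries these additions homeomorphically into $M_2$. So $s$ is a shuffle along $\mathcal V(M_1)$. Let $\mathcal W$ be the corresponding system in $M_2$.

To see that $\mathcal W$ is good, we need only check that its frontier is essential. Otherwise some frontier annulus cuts off a product region, and we choose an innermost such region. It has only one frontier annulus, so it is a component of $\overline{M_2-\mathcal W}$. Its preimage under $s$ then shows that $\mathcal V(M_1)$ has an inessential frontier annulus, a contradiction.

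Lemma 5.2 now gives $v(M_1)\le v(M_2)$. The same argument for the inverse shuffle along $\mathcal W$ gives equality. By Lemma 5.2 again, $\mathcal W$ is isotopic to $\mathcal V(M_2)$. □

By Lemmas 5.1(1) and 5.2, every primitive shuffle is homotopic to a shuffle along a good system, and so to one taking $\mathcal V(M_1)$ to $\mathcal V(M_2)$. Up to homotopy, such shuffles can be composed and inverted. Hence primitive shuffle equivalence is an equivalence relation. By Lemma 5.1(3), its classes are finite.

## 6. Marked homeomorphism type in the limit

We now complete the embedded frame to a compact core, both in $N$ and in $N_n$.

*Proof of Theorem* A. Every subsequence has a geometrically convergent subsequence, so it suffices to treat the case where $\rho_n(G)$ converges geometrically. Take $Y$ from Proposition 4.2.

*A core for the limit.* Choose a compact annulus in $Q_i$ containing $Y\cap Q_i$ in its interior, and thicken it into the cusp to get a solid torus $V_i$. Since $Y$ is a frame, $M_1=Y\cup\bigcup V_i$ is a compact core of $N$. The $V_i$ are bindings in $M_1$. Write $\Psi(\rho)=[M_1,h_1]$.

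*Cores for the approximates.* Apply Lemma 3.4 with $K\supset\pi(Y)$, and put
$$M^n=f_n\pi(Y)\cup\bigcup_i W_i^n,\qquad s_n=f_n\pi|_{M_1}.$$
For large $n$, the map $f_n$ takes any fixed collar on the cusp side of $T_i$ into $W_i^n$. So $s_n$ maps $V_i$ into $W_i^n$, by a homotopy equivalence. On $Y$ it is an orientation-preserving embedding. Thus $s_n\colon M_1\to M^n$ is a shuffle along $\bigcup V_i$.

Its composition with the inclusion into $N_n$ induces the isomorphism $\rho_n\rho^{-1}$. Hence $M^n$ is a compact core of $N_n$, and
$$\Psi(\rho_n)=[M^n,s_nh_1].$$

*The shuffle is primitive.* By Lemma 5.1(1), after a homotopy we may omit the $V_i$ of valence at most two. The groups of the remaining ones are nonconjugate maximal abelian subgroups, since they belong to distinct cusps. Their frontiers are essential, since a product region cut off by a frontier annulus would contain a component of $Y$, whose group is noncyclic. So they form a good system, and Proposition 5.3 applies.

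*The type is eventually constant.* The cyclic order induced by $s_n$ at $V_i$ is that of the annuli $\pi(Y\cap Q_i)$ around $T_i$, oriented as the boundary of its cusp. This does not depend on $n$. By Lemma 5.1(3), neither does $\Psi(\rho_n)$ for large $n$. □

## 7. Realizing a shuffle

In this section we carry out the wrapping construction of [2]. We use three geometric theorems, as [5] does.

*Hyperbolization* (Thurston; see [22]). Let $\widehat M$ be compact, oriented and irreducible, with a boundary component of genus at least two. Suppose that every $\mathbf Z^2$ in $\pi_1(\widehat M)$ is conjugate into the group of a boundary torus. Then $\operatorname{int}\widehat M$ has a geometrically finite, minimally parabolic hyperbolic structure. All finitely generated subgroups of its Kleinian group are geometrically finite [22, Proposition 7.1].

*Dehn filling* [8], [14], [10]. Let $\eta$ be the holonomy of such a structure. Let $M(n)$ be obtained by filling a fixed set of boundary tori along slopes which each tend to infinity. For large $n$, $\operatorname{int}M(n)$ has a geometrically finite, minimally parabolic structure compatible with its orientation. The holonomies $\eta_n$ can be chosen so that their compositions with $\pi_1(\widehat M)\to\pi_1(M(n))$ converge to $\eta$.

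*Opening cusps* (Ohshika [23]; see also [24]). Every geometrically finite $\rho\in AH(G)$ lies in the closure of the component of $MP(G)$ of type $\Psi(\rho)$.

*Proof of Theorem* B. Write the two types as $[M_1,h_1]$ and $[M_2,sh_1]$. By Section 5, we may take $s$ to be a shuffle with $\mathcal V$ and $\mathcal W$ good. If they are empty, the types are equal, so assume otherwise.

*Drilling.* In each component $W=D'\times S^1$ of $\mathcal W$, delete an open disc from the interior of $D'$, leaving $B\times S^1$ with $B$ an annulus. Call the resulting manifold $\widehat M$. It is irreducible, because the deleted solid tori are homotopically nontrivial in $M_2$. By maximality of their groups, the components of $\mathcal W$ meet no torus of $\partial M_2$. In particular, $\widehat M$ has a boundary component of genus at least two.

The group $\pi_1(\widehat M)$ is obtained from $\pi_1(M_2)$ by amalgamating a peripheral $\mathbf Z^2$ along each $\pi_1(W)$. These are nonconjugate maximal abelian subgroups of a Kleinian group. So in the Bass–Serre tree, a nontrivial element fixes at most one edge at each vertex of type $\pi_1(M_2)$, and hence fixes no line. A copy of $\mathbf Z^2$ fixing no vertex would act on a line with nontrivial kernel. Thus every $\mathbf Z^2$ lies in a vertex group and is peripheral. Hyperbolize $\widehat M$, with holonomy $\eta$.

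*Wrapping.* On the frontier of each $V=D\times S^1$, write $s=\phi\times\mathrm{id}$. The universal cover $\widetilde B$ of $B$ is a strip. Lift the arcs of $\phi(\alpha)$ to its boundary so that they occur in the order in which the arcs of $\alpha$ occur around $\partial D$. This lift of $\phi$ extends to an orientation-preserving embedding $D\to\widetilde B$ meeting $\partial\widetilde B$ only along $\alpha$. Project to $B$, take the product with $S^1$, and use $s$ off $\mathcal V$. This defines an orientation-preserving immersion $j\colon M_1\to\widehat M$.

Cut both universal covers along the lifts of the frontier annuli. The lift $\tilde j$ embeds each resulting part and sends its frontier strips to distinct strips. The induced map of dual trees is locally injective, hence injective, so $\tilde j$ is an embedding. Therefore $j_*$ is injective, and after a push into the interior, $j$ lifts to an embedding of $M_1$ as a compact core of the corresponding cover.

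It follows that $\rho=\eta\circ(jh_1)_*$ is discrete, faithful and geometrically finite, with $\Psi(\rho)=[M_1,h_1]$. By Ohshika's theorem, $\rho$ lies in the closure of the first component.

*Filling.* On each new torus, let $\lambda$ be the circle factor and $\mu$ the boundary of the deleted disc. Fill along $\mu+n\lambda$ to obtain $M(n)$. This slope meets $\lambda$ once, so each $B\times S^1$ again becomes a binding, with its frontier annuli in the same cyclic order as in $W$.

The composition $j_n\colon M_1\to\widehat M\subset M(n)$ is thus a shuffle inducing the same cyclic orders as $s$. By Lemma 5.1(3), the representations $\eta_n\circ(j_nh_1)_*\in MP(G)$ have type
$$[M(n),j_nh_1]=[M_2,sh_1].$$
They converge to $\rho$, which therefore lies in the closure of the second component as well. □

## 8. Proofs of corollaries

Let $\widehat\Psi\colon AH(G)\to\widehat{\mathcal A}(M)$ be the map induced by $\Psi$. A convergent sequence in $AH(G)$ has convergent representatives, so Theorem A says that $\widehat\Psi$ is locally constant.

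*Proof of Corollary* 1. The map $\widehat\Psi$ is constant on the closure of each component of $MP(G)$, which gives one implication. Theorem B is the other. □

*Proof of Corollary* 2. The fibers of $\widehat\Psi$ are open and closed. Each contains at least one component of $MP(G)$, and only finitely many, since primitive shuffle classes are finite. This gives local finiteness. Each fiber meets $\overline{MP(G)}$ in the union of the closures of these components, and that union is connected by Theorem B. □
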